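# The Naming Game on the Complete Graph Reaches Consensus After Order $n^2/(\log n)^2$ Interactions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the consensus time of the minimal naming game with $n$ agents and initially empty inventories. Simulations have long suggested that about $n^{3/2}$ interactions are needed. We prove matching upper and lower bounds of order $n^2/(\log n)^2$. More precisely, the number of interactions is $(1+o(1))\,n^2/(2y_*\log n)$, where $y_*\asymp\log n$ is the normalized abundance of the most popular word at an early time. The proof treats agents and words as a co-evolving bipartite network and describes the exact conditional structure of a sample of two words. This yields a quadratic growth law for word abundances. We show that exactly one word escapes under this law, and we follow it to consensus.

**Keywords:** interacting particle systems, co-evolving networks, naming game, consensus time, mean-field, conditional independence

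## 1 Introduction

The naming game describes how a population can agree on a word without central coordination. It goes back to Steels [12], and its minimal form is due to Baronchelli et al. [2]. It is a standard model of social dynamics [4], and now also a benchmark for populations of language models [6].

On the complete graph, simulations and scaling arguments predict consensus after order $n^{3/2}$ interactions [2, 3]. Departures from this power law were noticed in [3] and tentatively fitted by log-periodic oscillations. The closest rigorous work is by Foxall [8]. He proved that at least $n^{3/2-o(1)}$ interactions are needed, and that $O(n\log n)$ suffice once only two words remain. He left open the late phase, in which many words collapse to a few. We know of no published polynomial upper bound from empty inventories.

Our method starts from the *sample perspective* of Ganguly, Spiliopoulos and Sussman [10]. They study a fixed sample from a co-evolving network. In their limit, the sampled edges are conditionally independent Markov chains given the latent trajectories, and they no longer feed back on those trajectories. We sample two words, and take as latent trajectory the history of the game with their two names erased. The names then propagate by conditionally independent choices, except along a small set of lineages that carries all the feedback. Here that feedback must be measured, since it is what produces consensus.

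Several other ideas are borrowed. Tracing lineages through rare selective events recalls the ancestral selection graph [11]. We also use Fisher's reproductive value [7], Doeblin's argument for age-structured semigroups [1], and smooth approximations of a maximum [5].

Let us now define the model. Each of $n$ agents has an inventory $W_i$, initially empty. At each time $t\in n^{-1}\mathbb N$, a uniform ordered pair of distinct agents is chosen as speaker and listener. The speaker utters a uniform word from its inventory, first inventing a new word if it has none. If the listener lacks the word, it adds it. Otherwise the interaction is a *success*, and both agents are *reset* to the inventory containing only that word. Let $T$ be the first time at which all inventories equal the same singleton. Thus consensus takes $nT$ interactions.

Our main contributions are the following.

- We prove matching bounds and first-order asymptotics for $T$ (Theorem 2.1).
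- We give the conditional structure of a two-word sample (Lemma 3.2 and Proposition 3.3).
- We derive an effective equation for word abundances (Proposition 2.4).
- We show that a single word escapes and eliminates all others (Section 4.3 and Proposition 2.5).

Section 2 states the results and Section 3 studies the sample. Section 4 deduces the theorem from Propositions 2.3–2.5. These are proved in Section 3.3 together with Appendix A, in Section 5, and in Section 6, respectively.

### 1.1 Notation

The natural filtration is $(\mathcal F_t)$. A *rate* or *drift* is $n$ times a conditional probability or expected increment in the next interaction. Time integrals are Riemann sums, and we ignore rounding.

Put $k_i=|W_i|$, $\mu(g)=n^{-1}\sum_i g(k_i)$ and $m=\mu(k)$. For a quantity $g_i$ attached to agents, set
$$X_w(g)=\sum_{i:\,w\in W_i}g_i,\qquad X_w=X_w(1),\qquad Q_w=X_w(1/k),\qquad y_w=X_w/m .$$
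There are at most $n$ words, and $\sum_w y_w=n$. A *copy* is one word in one inventory, from its birth until that agent's next reset. A success creates two new copies. The *weight* $1/k_i$ of a copy is the rate at which it is uttered.

Let $L=(\log n)^{3/2}$. We write w.h.p. for probability $1-o(1)$, and w.o.p. for probability $1-O(n^{-D})$ for every $D$. We use two standard martingale bounds, which hold w.o.p. simultaneously on all subintervals of $[0,n]$.

- **(M1)** If $S$ is adapted, with increments in $[0,b]$ and compensator $A$, then $\Delta S\le2\Delta A+bL$ and $\Delta A\le 2\Delta S+bL$.
- **(M2)** (Freedman [9]) A martingale with increments bounded by $b$ moves by at most $\sqrt{VL}+bL$ while its predictable variation grows by at most $V$.

Polynomially many union bounds are taken without comment, and processes are stopped at the first failure of an estimate already established. By Markov's inequality, an event that holds w.o.p. has, w.o.p., conditional probability at least $1-n^{-10}$ given any fixed $\sigma$-field.

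Every agent hears at rate one. Hence w.o.p., in any period of length $x$, it hears $x+O(\sqrt{xL}+L)$ words, and between $x/2-L$ and $2x+L$ words. A copy of age $x$ therefore has weight at most
$$\varpi(x)=\frac1{\max(1,\,x/2-L)},\qquad\text{where}\quad\int_0^n\varpi\le3L.\tag{1.1}$$

Let $\Lambda=n^\varepsilon$. We write $x\preceq y$, or $x=O_\Lambda(y)$, if $|x|\le\Lambda^Cy$ for an absolute constant $C$ and large $n$. The constant $\varepsilon>0$ is chosen last, so small that these finitely many factors $\Lambda^C$ are negligible against the fixed powers of $n$ below.

## 2 Limiting Behavior of the Naming Game

### 2.1 Building Intuition

This subsection is heuristic. After time $\sqrt n$, inventories have size of order $\sqrt n$. A word of abundance $y$ is uttered at rate about $y$ and is held by $ym$ agents, so it succeeds at rate $y^2m/n$. Each success leaves two singleton inventories, and each of these utters the word about $\sum_{k\le\sqrt n}1/k\approx\frac12\log n$ extra times. An uttered copy has mean age $m/2$, so each extra utterance raises the long-run utterance rate by $2/m$. This suggests
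$$\frac{dy}{dt}\approx\frac{2\log n}{n}\,y^2 ,$$
which blows up at time $n/(2y(0)\log n)$. Early abundances have exponential tails, so the largest is of order $\log n$.

### 2.2 The Main Result

Let $t_0=n^{1/5}$ and $y_*=\max_wy_w(t_0)$.

**Theorem 2.1 (Consensus Time).** *There are absolute constants $0<c<C$ such that $c\log n\le y_*\le C\log n$ w.h.p. If $w_\infty$ is the consensus word, then in probability*
$$\frac{2y_*\log n}{n}\,T\to1\qquad\text{and}\qquad\frac{y_{w_\infty}(t_0)}{y_*}\to1 .$$
*In particular, w.h.p. consensus takes order $n^2/(\log n)^2$ interactions.*

We do not identify a limit for $y_*/\log n$. The ratio of the true scale to the predicted one is $\sqrt n/(\log n)^2$. This is only about $2.4$ at $n=10^5$, which may explain the simulations.

### 2.3 The Three Phases

Fix a large constant $C_1$, on which other constants may depend unless called absolute. Absolute constants $C_0$ and $\delta\in(0,1/120]$ are chosen in Sections 3.2 and 6.1. Put $\ell=\sqrt n\Lambda^{C_0}$.

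**Definition 2.2 (Regularity).** The first word whose abundance $y_w$ exceeds $\Lambda$ after $t_0$ is the *leader* $a$, with ties broken arbitrarily. A word that is not, or not yet, the leader is *ordinary*. Let $Y_w(t)=\max(\Lambda,\max_{t_0\le u\le t}y_w(u))$. Let $\tau\le n$ be the first time $t\ge t_0$ at which one of the following fails.

- **(R1)** Ordinary words have $y_v\le\Lambda$, and $X_a\le100n/\log n$.
- **(R2)** $\sum_{v\text{ ordinary}}y_v^2\le C_1n$.
- **(R3)** $|y_v(t)-y_v(u)|\le n^{-1/25}$ for ordinary $v$ and $\max(t_0,t-n^{0.6})\le u\le t$.

Let $\tau'\le\tau$ be defined with one further condition.

- **(R4)** If there is a leader, then $Y_a(t)<n^{1/2-\delta}$ and $y_a\ge Y_a(t)/2$ on $[t-2\ell,t]$.

One interaction changes $y_w$ by $O_\Lambda(n^{-1/5}Y_w)$, so estimates valid before these stopping times extend to them.

**Proposition 2.3 (Initial Phase).**

*(a) W.h.p., $c\log n\le y_*\le C\log n$, and at most $n^{1-c}$ words have $y_w(t_0)\ge y_*/50$. Here $c,C$ are absolute. With probability $1-O(1/C_1)$, $\sum_wy_w(t_0)^2\le C_1n/50$.*

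*(b) W.o.p., $y_w(t)=y_w(t_0)+O_\Lambda(n^{-1/10})$ for all $w$ and $t_0\le t\le\tau\wedge6\ell$.*

Put $u_j=(6+j)\ell$, $\Delta=\ell/n$ and $\mathbb E_j=\mathbb E[\,\cdot\mid\mathcal F_{u_j}]$.

**Proposition 2.4 (Slow Dynamics).** *There are adapted sequences $Z_j,\beta_j,z_w(j)$ and martingale differences $M_w(j)$, with $Z_0=1$ and $z_w(0)=y_w(u_0)$, for which the following holds w.o.p. up to $\tau'$, as long as $Z_j\in[1/2,2]$.*

*(a) $z_w(j)=Z_jy_w(u_j)+O(n^{-\delta/5}Y_w)$ and $\beta_j=(2\log n+O(1))/Z_j$.*

*(b) $z_w(j+1)-z_w(j)=\Delta\big(\beta_jz_w(j)^2+O(n^{-\delta/5}Y_w^2)\big)+M_w(j)$.*

*(c) $|M_w|\le n^{-1/5}Y_w$ and $\mathbb E_jM_w^2\le C(z_w+1)\Delta$.*

*(d) Suppose $\max_w y_w\le\Lambda/2$ and $\sum_w y_w^2\le C_1n/2$ at $u_j$. For $v\ne w$ with $z_v,z_w\ge1$ and $\mathcal F_{u_j}$-measurable $\alpha,\alpha'$,*
$$\mathbb E_j(\alpha M_v-\alpha'M_w)^2\ge c(\alpha^2z_v+\alpha'^2z_w)\Delta .$$

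**Proposition 2.5 (Takeover).** *Suppose that at $\tau'$ we have $y_a\ge n^{1/2-\delta}$, while the ordinary words satisfy $y_v\le\Lambda^{1/2}$ and $\sum_v y_v^2\le C_1n/2$. W.o.p. on this event, consensus on $a$ occurs by time $\tau'+n^{0.61}$.*

## 3 Conditional Structure of a Two-Word Sample

Let $G_t=\min(t,\sqrt n)$. A copy born at time $t$ is *exceptional* if its inventory then has size less than $G_t/(3\Lambda^2)$. The following bounds are proved in Appendix A.2.

**Lemma 3.1.** *W.o.p., the following hold for $t_0\le t\le\tau$.*

*(a) $G_t/(4\Lambda^2)\le m\le3G_t$. Ordinary words succeed at total rate at most $6\Lambda G_t$. At most $Cn/\log^2n$ resets occur in $[t-G_t/\Lambda^2,t]$, and at most that many agents have $k_i<G_t/(3\Lambda^2)$.*

*(b) If $Y_w\le\sqrt n/\Lambda$, an utterance of $w$ by a given speaker creates exceptional copies with probability at most $C/\log^2n$. Moreover $Q_w\preceq Y_w$.*

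*(c) All inventory sizes, and all times since an agent's last reset, are $\preceq G_t$.*

### 3.1 The Conditional Law

Fix times $t_0\le t'<t\le t'+6\ell$. Choose words $b\ne w$ and $Y\in[\Lambda,\sqrt n/\Lambda]$, measurably with respect to $\mathcal F_{t'}$. Let $E$ be the event that

- $t\le\tau$ and $b$ is ordinary at $t$;
- $Y_w(t)\le Y$;
- $y_b+y_w\ge Y/\Lambda^2$ throughout $[t',t]$.

Write $X_+=X_b+X_w$ and $Q_+=Q_b+Q_w$. On $E$, Lemma 3.1 gives $YG_u\preceq X_+(u)\preceq YG_u$ and $Y\preceq Q_+\preceq Y$.

The *sampled copies* are the copies of $b$ or $w$ alive during $[t',t]$. Those alive at $t'$ are *initial*. The *label* $\sigma(c)$ is $1$ for a copy of $b$ and $0$ for a copy of $w$. The *parent* of a later copy is the copy whose utterance created it.

An utterance of $b$ or $w$ is a *free birth* if the listener holds neither word, and an *encounter* otherwise. The *record* $\mathcal H$ consists of $\mathcal F_{t'}$ and the following data for each interaction in $(t',t]$:

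- if another word is uttered, the speaker, the listener and the word;
- at a free birth, only the listener;
- at an encounter, the uttered copy, the listener, and whether there was a success.

Non-initial copies are named by holder and birth time. Thus $\mathcal H$ determines all inventories, apart from the labels of non-initial sampled copies.

Let $\omega_u$ be the law, proportional to weight, on the sampled copies alive just before the interaction at time $u$. Let $\mathcal D$ consist of the sampled copies uttered, held by the listener, or born at encounters, together with their ancestors.

**Lemma 3.2 (Conditional Independence).** *Condition on $\mathcal H$, on $\mathcal D$, and on the parents of the members of $\mathcal D$. Then the remaining non-initial copies have independent parents, and a copy born at time $u$ has parent law $\omega_u$.*

*Proof.* A history has probability $\prod 1/(n(n-1)k_{\rm speaker})$. Given $\mathcal H$, the parents at free births therefore have the product law $\bigotimes\omega_u$, conditioned on the labels producing the recorded outcomes of the encounters. This condition involves only parents of members of $\mathcal D$. For each set $D$, the event $\{\mathcal D=D\}$ involves only parents of members of $D$. The other coordinates therefore keep their product law. ∎

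### 3.2 Averaging over the Sample

**Proposition 3.3.** *Let $t'\ge\ell$ and $t=t'+2\ell$. Let $g$ be an $\mathcal H$-measurable function on the sampled copies alive at some time in $[t-\ell,t]$, with $|g|\le1$ and $\sum_cg(c)=0$. There is an $\mathcal F_t$-measurable $N$ with $\mathbb E[N\mid\mathcal F_{t'}]=0$ and $N\preceq n^{1/4}$ such that, w.o.p. on $E$,*
$$\sum_cg(c)\sigma(c)=N+O_\Lambda(Y).$$

It suffices that $|g|\le1$ w.o.p. on $E$, since we may replace $g$ by $0$ when this fails.

*Proof.* Steps 1–3 hold for any $t',t$ as in Section 3.1. Using auxiliary randomness, give each non-initial sampled copy, born at $u$, an independent *virtual parent* with law $\omega_u$. Following real or virtual parents back to an initial copy gives a real or virtual *line*.

*Step 1: lines are short.* Let $u_c$ be the birth time of $c$, or $t'$ if $c$ is initial. A link to the parent $c$ is *fast* if the child is born before $u_c+G_{u_c}/\Lambda^3$, and *slow* otherwise. By (1.1), at a slow link formed at time $u$ the parent has weight at most $C\Lambda^3/G_u$.

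In either genealogy, a copy of weight $1/k$ has children at rate at most $2/k$. It has exceptional children at rate at most $C/(k\log^2n)$. Its weight integrates to at most $3L$ over its fast period, and to at most $3/\Lambda$ if it is born after $t'$ and is not exceptional.

Let $S$ count the descendants joined to a given copy by fast links, and let $S_e$ count the exceptional ones among them. With $I=3L(1+S_e)+3S/\Lambda$, (M1) gives
$$S\le4I+2L,\qquad S_e\le CI/\log^2n+2L .$$
Since $L=o(\log^2n)$, it follows that $S\le CL^2$. Hence a line contains $\preceq1$ copies. Within the lifetime of any one copy, this bound holds with an exponent independent of $C_0$.

*Step 2: no copy is visited too often.* For a set $A$ of sampled copies, let $\Pi_A(c)$ be the expected number of members of $A$ whose virtual line contains $c$. The expectation is over the virtual parents, so $\Pi_A$ is $\mathcal H$-measurable.

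A line that visits $c$ does so through a run of fast links. This run starts at a copy $d$ that either belongs to $A$ or is entered by a slow link. By Step 1 and $Q_+\succeq Y$, the expected number of slow entries into $d$ is $\preceq|A|/(YG_{t'})$. The rest of the line is independent of the entry. The expected number of $d$ joined to $c$ by fast links is at most $CL^2$. Therefore
$$\Pi_A(c)\preceq1+|A|/(YG_{t'}),\tag{3.1}$$
again with an exponent independent of $C_0$.

*Step 3: expansion.* For $c$ born at $u>t'$, put $f(c)=\sum_d\omega_u(d)\sigma(d)$ and $\zeta(c)=\sigma(c)-f(c)$. Let $\hat\sigma(c)$ be the expected label of the initial copy ending the virtual line of $c$. Iterating $\sigma=\zeta+f$ gives, for any $g$,
$$\sum_cg(c)\sigma(c)=\sum_cg(c)\hat\sigma(c)+\sum_{c\text{ not initial}}\pi(c)\zeta(c).\tag{3.2}$$
Here $\pi(c)=\sum_dg(d)\,\mathbb P(c\text{ is on the virtual line of }d\mid\mathcal H)$.

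*Step 4: the initial labels are forgotten.* Start a virtual line at a uniform copy alive at $t$. Let $\bar\sigma$ be its expected final label, and let $\nu_u$ be the law of its first member born before $u$. Then $\nu_u(\hat\sigma)=\bar\sigma$.

By (3.1), the atoms of $\nu_u$ are $\preceq1/(Y\sqrt n)$. By Lemma 3.1, those of $\omega_u$ are $\succeq1/(Y\sqrt n)$. So $\omega_u\ge\Lambda^{-C}\nu_u$. For $c$ born at $u$ this gives
$$|\hat\sigma(c)-\bar\sigma|\le(1-\Lambda^{-C})\max_{d\text{ alive just before }u}|\hat\sigma(d)-\bar\sigma| .$$
All copies are replaced within time $\Lambda^C\sqrt n$, and neither exponent depends on $C_0$. Choose $C_0$ so large that $|\hat\sigma-\bar\sigma|\le n^{-10}$ on the support of $g$. Since $\sum g=0$, the first sum in (3.2) is negligible.

*Step 5: the second sum.* There are $\preceq Y\sqrt n$ sampled copies, so $\pi\preceq1$ by (3.1). Also $f=Q_b/Q_+\preceq1/Y$.

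Under the conditioning of Lemma 3.2, the terms with $c\notin\mathcal D$, taken in birth order, are martingale differences. Their total conditional variance is at most $\sum\pi^2f\preceq\sqrt n$, so their sum is $\preceq n^{1/4}$ by (M2). Let $N$ be this sum, stopped if it exceeds that bound, and set $N=0$ if the bound on $\pi$ fails.

Encounters occur at rate at most $Q_+X_+/(n-1)$, so there are $\preceq Y^2$ of them. Similarly, $\preceq Y$ of them involve a copy of $b$. Labels are constant on real lines. By Step 1, $\mathcal D$ thus contains $\preceq Y$ copies of $b$ and $\preceq Y^2$ copies of $w$. On the latter, $|\zeta|=f\preceq1/Y$. So $\mathcal D$ contributes $O_\Lambda(Y)$. ∎

Put $\vartheta_w=Y_w(n^{1/4}+Y_w)/\sqrt n$.

**Corollary 3.4.** *W.o.p., the following hold for $3\ell\le t\le\tau$ if $w$ is ordinary. Parts (a) and (b) also hold for the leader if $t\le\tau'$.*

*(a) If $g$ is an $\mathcal F_{t-2\ell}$-measurable function of inventory size with $|g|\le1$, then $X_w(g)=y_w\mu(kg)+O_\Lambda(\sqrt n\,\vartheta_w)$ at time $t$.*

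*(b) $y_w(t)-y_w(u)\preceq\vartheta_w$ for $t-\ell\le u\le t$.*

*(c) $y_w(t)-y_w(u)\preceq\sqrt{(t-u+\ell)/n}$ for $\max(3\ell,t-n^{1-\delta/2})\le u\le t$.*

*Proof.* We have $y_a\le n/m\preceq\sqrt n$. By (R2), there is therefore a *reference word* $b$ with $1/2\le y_b\le\Lambda/2$ at time $t-2\ell$. By (R3) and (R4), the event $E$ holds with $Y=2Y_w(t-2\ell)$.

For (a), apply Proposition 3.3 to $g-X_+(g)/X_+$ on the copies alive at $t$. This gives
$$X_w(g)=X_w\,X_b(g)/X_b+O_\Lambda(\sqrt n\,\vartheta_w).$$
Summing over ordinary words shows that $X_b(g)/X_b=\mu(kg)/m+O_\Lambda(n^{-1/4})$.

For (b), use a multiple of the difference between the uniform laws on the sampled copies alive at $t$ and at $u$. It follows that $y_w/y_b$ changes by $O_\Lambda(\vartheta_w)$. The ordinary abundances sum to $n-O_\Lambda(\sqrt n)$, so $y_b$ changes by $O_\Lambda(n^{-1/4})$.

For (c), keep the same $b$ over consecutive windows of length $\ell$. In each window, $X_b/X_+$ changes by $\Lambda^Cn^{-1/2}(N+O_\Lambda(1))$. The terms $N$ from even windows are martingale differences, as are those from odd windows. Apply Azuma's inequality and normalize as in (b). Inductively, the resulting bound keeps $y_b$ in $[1/4,\Lambda]$. ∎

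### 3.3 Proof of Proposition 2.3(b)

Take $t'=t_0$, $Y=\Lambda$, and $b$ with $y_b(t_0)\ge1$. By Lemma A.1 and (R3), $E$ holds for $t\le\tau\wedge6\ell$. Use (3.2) with $g$ the uniform law on the sampled copies alive at $t$.

Now $\pi\preceq1/t_0$ by (3.1), and $\sum\pi\preceq1$ by Step 1. There are $\preceq1$ encounters. As in Step 5, the second sum in (3.2) is $\preceq t_0^{-1/2}=n^{-1/10}$. The first sum is $\sum_{c\text{ initial}}\pi(c)\sigma(c)$, where these $\pi(c)$ add to one.

Call an initial copy *typical* if its holder is not reset during $[0,n^{0.3}\wedge t]$. Only $\preceq1$ initial copies are atypical, by (M1). Indeed, at most $n^{0.41}$ resets occur before $t_0$ by Lemma A.1, and an agent's reset rate at time $u\le n^{0.3}$ is $\preceq(u+1)/n$.

While alive, a typical copy has weight $(1+O_\Lambda(n^{-1/10}))/u$ at time $u\ge t_0$. Insert this in
$$\pi(c)=g(c)+\sum_{d\text{ not initial}}\pi(d)\,\omega_{u_d}(c).$$
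The terms from times up to $n^{0.3}$ agree for all typical $c$, within relative error $O_\Lambda(n^{-1/10})$. The later terms total $O_\Lambda(n^{-0.3})$.

There are $\preceq t_0$ initial copies, so $\pi$ is within total variation $O_\Lambda(n^{-1/10})$ of uniform on them. Thus $X_b/X_+$ has moved by $O_\Lambda(n^{-1/10})$. Normalizing as in Corollary 3.4(b) completes the proof. ∎

Together with Corollary 3.4(c), this shows that w.o.p. (R3) does not fail at $\tau$.

## 4 Proof of Theorem 2.1 given Propositions 2.3–2.5

Work on the event in Proposition 2.3(a). At the end we let $C_1\to\infty$. Put $\theta_*=1/(2y_*\log n)$, and run the sequences of Proposition 2.4 while $u_j\le\tau'$, $Z_j\in[1/2,2]$ and $j\Delta\le2\theta_*$. Corollary 3.4(b) controls the abundances between grid times.

### 4.1 The Bulk Does Not Move

Suppose $y_w(t_0)<y_*/50$, and write $z=z_w(0)+1$. While $z_w\le2z$, its total drift is at most $20z^2/y_*+o(1)\le z/2$. Its martingale part is $O(\sqrt{z\theta_*L})+o(1)=o(z)$ by (M2). Hence $z_w\le2z$ throughout, and
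$$|z_w(j)-z_w(0)|\le20z^2/y_*+o(z).$$
The remaining ordinary words contribute at most $n^{1-c}\Lambda^2=o(n)$ to $\sum y_w$ and to $\sum y_w^2$. The leader contributes $o(n)$ to $\sum y_w$. Summing over words gives
$$Z_j=1+o(1),\qquad\beta_j=(2+o(1))\log n,\qquad\sum_{v\text{ ordinary}}y_v^2\le C_1n/2.\tag{4.1}$$

### 4.2 Abundant Words Follow the Growth Law

Suppose $z_w(j)=y\ge y_*/100$. While $z_w\in[y/2,2y]$, Taylor's formula shows that $-1/z_w$ has increments
$$\beta_i\Delta+M_w/z_w^2+O(M_w^2/z_w^3)+O(n^{-\delta/6}\Delta).$$
Consider a stretch over which $i\Delta$ increases by $1/(y\log n)$. By (M1) and (M2), the last three terms sum to $O(y^{-2}(\log n)^{1/4}+n^{-\delta/6}/y)=o(1/y)$.

Therefore $z_w$ doubles within this stretch, unless the process is stopped, and never falls below $(1-o(1))y$. This also maintains the bound $Y_w\le C\max(\Lambda,z_w)$ used in the expansion. Summing over successive doublings, w.o.p. for all later $i$,
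$$\frac1{z_w(i)}=\frac1y-\sum_{j\le l<i}\beta_l\Delta+O\Big(\frac{(\log n)^{1/4}}{y^2}+\frac{n^{-\delta/6}}y\Big).\tag{4.2}$$

By (4.1) and (4.2), no word reaches $\Lambda/2$ before time $(1-o(1))n\theta_*$. Since $1/z_w$ stays positive for the initially largest word, $\tau'\le(1+o(1))n\theta_*$. Any word that becomes the leader by $\tau'$ has $y_w(t_0)=(1-o(1))y_*$.

Conditions (R2), (R3) and the second part of (R4) do not fail at $\tau'$. So at $\tau'$ either the leader reaches $n^{1/2-\delta}$, or a second word exceeds $\Lambda$. In particular, $T\ge(1-o(1))n\theta_*$. It remains to rule out the second alternative.

### 4.3 Only One Word Escapes

Let $H=\Lambda^{1/10}$, and let $j_0$ be the first index with $z_{\max}:=\max_wz_w\ge H$. Define
$$\frac1{H_j}=\frac1{z_{\max}(j_0)}-\sum_{j_0\le l<j}\beta_l\Delta,\qquad U_j=\frac1{H_j^2\sqrt{\log n}},$$
until $H_j$ reaches $H^{3/2}$. By (4.2), $z_{\max}(j)=(1+o(1))H_j$.

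Say that $w$ *trails* at $j$ if $z_w\le z_{\max}/2$ or $1/z_w-1/z_{\max}\ge U_j(\log n)^{4/5}$. Such a word stays below $H^4=\Lambda^{0.4}$ until $\tau'$. To see this, subtract (4.2) for the top word from (4.2) for $w$, starting when $z_w\ge z_{\max}(j)/2$. The errors are $O(U_j(\log n)^{3/4})$, so $1/z_w\ge U_j\ge H^{-4}$ from then on.

We show that w.h.p. all words but one trail at some time. Words that do not trail at $j_0$ satisfy $z_w=(1+o(1))H_j$ throughout, by (4.2). For these words and a small constant $\kappa>0$, put
$$x_w=\frac\kappa{U_j}\Big(\frac1{H_j}-\frac1{z_w}\Big),\qquad d_j=\frac{U_j}{U_{j+1}}-1=(4+o(1))H_j\Delta\log n .$$
The $d_j$ sum to $(1+o(1))\log H$, which is of order $\log n$. Write $\xi_w$ for the increment of $x_w$. By Proposition 2.4, uniformly in $v\ne w$,
$$\mathbb E_j\xi_w=d_jx_w+o(d_j),\qquad\mathbb E_j\xi_w^2\le C\kappa^2d_j,\qquad\mathbb E_j(\xi_v-\xi_w)^2\ge c\kappa^2d_j,\qquad\xi_w\preceq n^{-1/5}.$$

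For a set $J$ of at least two such words and $2\le B\le\log n$, define
$$\Psi=\log\sum_{v\ne w\in J}e^{x_v+x_w}-\frac2B\log\sum_{w\in J}e^{Bx_w}.$$
Let $D_w=\max_Jx-x_w$, and let $\mathrm{gap}$ be the second smallest $D_w$. Define probability vectors on $J$ by $p_w\propto e^{Bx_w}$ and $q_w\propto e^{x_w}\sum_{v\ne w}e^{x_v}$.

With $S=\sum_{w\ne\rm top}e^{-D_w}$, we have $\log\frac{2S}{1+S}\le\Psi\le2\log|J|$. Hence $\Psi\ge-\mathrm{gap}$ always, and $\Psi\ge-1$ if $p_{\rm top}<3/4$.

The second derivatives of the two logarithms are variances, and the third-order Taylor terms are $O_\Lambda(n^{-3/5})=o(d_j)$. Thus
$$\frac{\mathbb E_j[\Psi(j+1)-\Psi(j)]}{d_j}\le2\big(p(D)-q(D)\big)+C\kappa^2-c\kappa^2B(1-p_{\rm top})+o(1).$$

The ratio $q_w/p_w$ is nondecreasing in $D_w$. So $p(D)\le q(D)$, and the same holds after conditioning on $w\ne\rm top$. Also $q_{\rm top}\le1/2$. If $p_{\rm top}\ge3/4$, these facts give $2(p(D)-q(D))\le-\mathrm{gap}/2\le-1/(2B)$. The displayed drift is therefore at most
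$$\begin{cases}C\kappa^2-c\kappa^2B/4+o(1)&\text{if }p_{\rm top}<3/4,\\ C\kappa^2-1/(2B)+o(1)&\text{otherwise.}\end{cases}\tag{4.3}$$
The martingale part of $\Psi$ has variance $O(\log n)$, so it is $o(\log n)$ w.h.p.

Choose a constant $B'\ge\max(2,8C/c)$, and then $\kappa\le1$ with $C\kappa^2\le1/(4B')$. Split the period into two halves according to $\sum d_j$.

In the first half, let $J$ contain all words that do not trail at $j_0$, and take $B=(\log n)^{1/8}$. If $p_{\rm top}<3/4$ throughout, then $\Psi$ falls by order $(\log n)^{9/8}$. This contradicts $-1\le\Psi\le2\log n$. So at some time $p_{\rm top}\ge3/4$. At that time, at most $2\exp(B(\log n)^{4/5})=n^{o(1)}$ members of $J$ do not trail.

Restart with these words as $J$, and take $B=B'$. Both lines of (4.3) are now below a negative constant. Since $\Psi$ starts below $o(\log n)$, it ends below $-c'\log n$. Then $\mathrm{gap}\ge c'\log n$, so all words but one trail. If $|J|=1$ at either stage, we are already done.

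The hypotheses of Proposition 2.5 therefore hold at $\tau'$ w.h.p. This gives $T\le(1+o(1))n\theta_*$ and $w_\infty=a$, and proves the theorem. ∎

## 5 Proof of Proposition 2.4

### 5.1 Local Equilibrium

A holder $i$ of $v$ is reset through $v$ at rate $(Q_v-1/k_i)/(n-1)$ as listener, and at rate $(X_v-1)/((n-1)k_i)$ as speaker. Let $\lambda_i$ be the sum of these rates over ordinary $v\in W_i$. Put $s=n^{-2}\sum_{v\text{ ordinary}}y_v^2$, so that $1/2\le ns\le C_1$.

Call $t$ *calm* if fewer than $n^{0.95}$ resets occur in $[t-6n^{0.4},t]$. Ordinary words cause only $\preceq n^{0.9}$ resets in such a window. Hence the non-calm times in a period have measure at most $Cn^{-0.55}$ times the number of leader successes in that period, extended backwards by $6n^{0.4}$. By Lemma 3.1(a), this measure is $\preceq n^{0.45}$ for periods of length $\preceq\sqrt n$.

**Lemma 5.1.** *W.o.p., for $4\ell\le t\le\tau$ we have $\lambda_i\preceq n^{-1/2}$. At calm times,*
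$$\lambda_i=s(k_i+m)+O_\Lambda(n^{-1/25}/k_i).$$

*Proof.* The first bound follows from Lemma 3.1. Call an inventory *small* if $k<n^{0.4}$. A small inventory was reset within the last $3n^{0.4}$ time units. For calm $t$, at most $n^{0.95}$ inventories are therefore small at any time in $[t-3n^{0.4},t]$.

By Corollary 3.4(a), the other inventories contribute $y_v+O_\Lambda(n^{-0.05})$ to $Q_v$. In particular $\sum_v|Q_v-y_v|\preceq n^{0.95}$. All word sums in this proof are over ordinary words.

Next we bound the contribution of small inventories to $\sum_{v\in W_i}Q_v$. Words that $i$ acquired after $t-3n^{0.4}$ contribute $\preceq n^{0.4}$. The others lie in the set $W_i(t-3n^{0.4})$. Copies of these words are born into small inventories at rate $\preceq\sqrt n\cdot n^{-0.05}$. Weighting the births by $\varpi$ and applying (M1) gives a contribution $\preceq n^{0.45}$. Thus
$$\sum_{v\in W_i}Q_v=\sum_{v\in W_i}y_v+O_\Lambda(n^{0.45}).$$

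At calm times, the abundance of a word heard by $i$, counted as $0$ for the leader, has conditional mean $ns+O_\Lambda(n^{-0.05})$. Sum over the hearings since $i$'s last reset. Using (M2), (R3) and the bound on non-calm times, we obtain
$$\sum_{v\in W_i}y_v=nsk_i+O_\Lambda(n^{0.46}).$$
Substitute the last two displays in $\lambda_i$, using $X_v=my_v$ and $k_i\preceq\sqrt n$. ∎

Let $\gamma>0$ solve $2\int_0^\infty xe^{-\gamma x-x^2/2}dx=1$. Let $p$ be the probability density on $[0,\infty)$ proportional to $e^{-\gamma x-x^2/2}$. Since $\int(x+\gamma)p=p(0)=2\int xp$, its mean is $\gamma$.

**Lemma 5.2.** *Let $5\ell\le t\le\tau$ and $n^{-1/25}\le\rho\le n^{-\delta/4}$. Suppose $K$ is $\mathcal F_{t-\ell}$-measurable and $K^2s-1\preceq\rho$ on $[t-LK,t]$. Let $nP_t$ be the number of leader successes in this interval. W.o.p., all $k_i\le K(\log n)^{0.9}$, and for any fixed $g$ with $|g|\le1$ and Lipschitz constant at most $n^{1/5}$,*
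$$\Big|\mu_t\big(g(k/K)\big)-\int gp\Big|\le O_\Lambda(\rho)+C_2P_t ,$$
*where $C_2$ is absolute.*

*Proof.* By Lemma 5.1, an agent that goes unreset for time $K(\log n)^{0.9}/3$ accumulates reset intensity $c(\log n)^{1.8}\gg L$. The first claim follows from (M1).

Let $S_r$ be the mean semigroup of the branching process in which an individual of age $x$ splits at rate $x$ into two of age $0$. Its generator is $g'(x)+x(2g(0)-g(x))$, and $pS_r=e^{\gamma r}p$. If $\mathsf t_x$ is the remaining lifetime at age $x$, then $\chi(x)=2\mathbb Ee^{-\gamma\mathsf t_x}$ satisfies $\chi(0)=1\le\chi\le2$ and $S_r\chi=e^{\gamma r}\chi$.

The Markov semigroup $g\mapsto e^{-\gamma r}S_r(\chi g)/\chi$ describes an age that returns to $0$ at rate $2x/\chi(x)\in[x,2x]$. For $r\in[1,2]$, the chance of a return in $[r-\epsilon,r]$ is $O(\epsilon)$, uniformly in the initial age. So the expected return rate is bounded below on $[1,2]$, and the age at time $2$ has density bounded below on $[0,1]$. Doeblin's argument now gives
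$$\big\|e^{-\gamma r}S_rg-\chi\,p(g)/p(\chi)\big\|_\infty\le Ce^{-cr}\|g\|_\infty.\tag{5.1}$$

Let $A_i$ be the time since $i$'s last reset, divided by $K$. Then $A_i=k_i/K+O_\Lambda(n^{-1/4})$. Let $\nu_r$ be the empirical law of the $A_i$ at time $t-(L-r)K$, for $0\le r\le L$.

In this clock, Lemma 5.1 says that ordinary resets occur at rate $A_i+\nu_r(A)$. The absolute error in this rate, averaged over agents and integrated over $r$, is $O_\Lambda(\rho)$. This uses the bound on non-calm times, and the bound $\int_{t-LK}^t\mu(1/k)\,du\preceq1$, which follows from (1.1) and Lemma 3.1(a).

Put $f_r=e^{-\gamma(L-r)}S_{L-r}g$. Both $\nu_r(f_r)$ and $\nu_r(\chi)$ then have drift equal to $\gamma-\nu_r(A)$ times their own value, apart from three errors:

- integrated drift and discretization errors $O_\Lambda(\rho)$;
- martingale terms $O_\Lambda(n^{-1/2})$;
- at most $C/n$ for each leader success.

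The common drift cancels in their ratio. By (5.1),
$$\frac{\nu_L(g)}{\nu_L(\chi)}=\frac{p(g)}{p(\chi)}+O_\Lambda(\rho)+O(P_t),$$
with an absolute constant in the last term. Divide by the same relation for $g=1$. ∎

### 5.2 Reproductive Value

For $K\asymp\sqrt n$, define
$$\phi_k=\sum_{j\ge k}\frac{p(j/K)}{j\,p(k/K)},\qquad\phi(x)=\int_x^\infty\frac{p(u)}{u\,p(x)}\,du,\qquad R_w=X_w(\phi_k).$$
The following facts are immediate from these formulas.

- Both functions decrease. Also $0\le\phi_k-\phi(k/K)\le1/k$ and $\phi_k-\phi_{k+1}\le1/k$.
- $\phi(x)=\log(1/x)+O(1)$ for $x\le1$, so $\phi_1=\frac12\log n+O(1)$.
- $\phi_k+(1+k/K)\phi_k^2\le CK/k$, and $\phi_k\succeq1$ for $k\preceq\sqrt n$.
- $\int\phi p=1$ and $\int x\phi p=\gamma/2$, by Fubini's theorem.

Put $\Phi=(n-1)^{-1}\sum_j\phi_{k_j+1}$. Let $\lambda_i^{\rm li}$ and $\lambda_i^{\rm sp}$ be the listener and speaker reset rates of $i$ through words other than $w$. Listing the possible interactions shows that $R_w$ has drift exactly $X_w(e)+\Sigma_w$, where
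$$e_i=\phi_{k_i+1}-\phi_{k_i}+\Phi/k_i-\lambda_i^{\rm li}\phi_{k_i+1}-\lambda_i^{\rm sp}\phi_{k_i},$$
$$(n-1)\Sigma_w=(X_w-1)\big(2\phi_1Q_w-X_w(\phi_k/k)\big)-2Q_wX_w(\phi_{k+1})+X_w(\phi_{k+1}/k).\tag{5.2}$$
We have $\phi_k=1/k+\phi_{k+1}\,p((k+1)/K)/p(k/K)$. For $k_i\preceq\sqrt n$, this gives
$$e_i=\frac{\Phi-1}{k_i}-\Big(\lambda_i^{\rm li}+\lambda_i^{\rm sp}-\frac{k_i}{K^2}-\frac\gamma K\Big)\phi_{k_i}+O_\Lambda\Big(\frac{n^{-1/2}+\lambda_i^{\rm li}}{k_i}\Big).\tag{5.3}$$

### 5.3 The Recursion

Group the windows $[u_j,u_{j+1}]$ into blocks of length $n^{1-\delta/2}/2$. In each block fix $K=s^{-1/2}$, evaluated $2\ell$ before the block starts. Put $\rho=n^{-\delta/4}$. By Corollary 3.4(c), $K^2s-1\preceq\rho$ in the block.

Before $\tau'$, the leader succeeds at rate $\preceq n^{1/2-2\delta}$. So all times are calm and $P_t\preceq n^{-2\delta}$. Apply Lemma 5.2, truncating the test functions at $k=n^{0.4}$ and $k=K(\log n)^{0.9}$. Up to errors $O_\Lambda(\rho)$, it gives
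$$m/K=\gamma,\qquad\Phi=\mu(\phi_k)=1,\qquad\mu(k\phi_k)/m=1/2,\qquad\mu(\phi_{k+1}^2)=\textstyle\int\phi^2p.\tag{5.4}$$
Any single word resets an agent $i$ at rate $\preceq n^{-\delta}/k_i$. Lemma 5.1 and (5.3) therefore give $e_i\preceq\rho/k_i$. This remains true if one more word is omitted from the reset rates.

Put $r_w=R_w/\mu(k\phi_k)$. By Corollary 3.4(a), $r_w=y_w+O_\Lambda(\vartheta_w)$. Fix a window. Let $s_w$ be the integral of $\Sigma_w$ over it, and let $m_w$ be the increment of the martingale part of $R_w$. Divide both by $\mu_{u_j}(k\phi_k)\asymp\sqrt n$.

*The selection term.* We claim that, over the window,
$$\int Q_w\quad\text{and}\quad\int X_w(\phi_k/k)\quad\text{both equal}\quad\ell\,\big(y_w(u_j)+O_\Lambda(\rho Y_w)\big).\tag{5.5}$$
For inventories of size at least $n^{(1-\delta)/2}$, use Corollary 3.4(a) and (5.4). The total reset rate is $\preceq\sqrt n$, so a fraction $\preceq n^{-\delta/2}$ of inventories are smaller than this. Thus $\preceq Y_w\ell n^{-\delta/2}$ copies of $w$ are born into them, and (1.1) bounds their contribution. This proves the claim.

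Substituting (5.4), (5.5) and Corollary 3.4 into (5.2) gives
$$s_w=\Delta\big((4\phi_1-4)y_w^2+O_\Lambda(\rho Y_w^2)\big).\tag{5.6}$$

*The martingale term.* The predictable variation of $R_w$ grows at rate at most $CQ_w$. Births contribute $O(Q_w\mu(\phi_{k+1}^2))$, and inventory growth contributes at most $X_w(k^{-2})$. Resets through other words contribute $O(X_w((\lambda^{\rm li}+\lambda^{\rm sp})\phi_k^2))=O(Q_w)$. Successes of $w$ contribute $O(Q_wX_w\phi_1^2/n)=o(Q_w)$.

Conversely, a birth of $v$ into an inventory containing neither $v$ nor $w$ changes $R_v$ and leaves $R_w$ unchanged. Such births, and those with $v,w$ exchanged, give $\alpha R_v-\alpha'R_w$ variation at rate at least $c(\alpha^2Q_v+\alpha'^2Q_w)$.

By (5.5) and (M2), $m_w$ satisfies the bounds in (c) and (d), with $y$ in place of $z$. For (d), the stated margins and Corollary 3.4 ensure that w.o.p. no stopping occurs within the window.

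*The residual term.* Choose a reference word $b$ at $u_{j-1}$, and let $w\ne b$ and $Y=2Y_w(u_{j-1})$. Omit both $b$ and $w$ from the reset rates in $e$. Then $e$ is measurable with respect to the record $\mathcal H$ on $[u_{j-1},u_{j+1}]$.

The omitted terms concern agents holding both words. There are $\preceq Y$ such episodes, since each begins at a failed encounter. By (1.1), the omitted terms contribute $O_\Lambda(Y^2/\sqrt n)$ to $R_b$ and $O_\Lambda(Y/\sqrt n)$ to $R_w$ over the window.

Put $R_+=R_b+R_w$ and $\alpha_u=X_+(e)/R_+\preceq\rho/\sqrt n$. Discount both $R_b$ and $R_w$ by the predictable factor $\Theta_u=\prod(1+\alpha/n)^{-1}=1+O_\Lambda(\rho)$, taken over the interactions since $u_j$. The residual drifts are then opposite. Their integrals are $\pm R_+(u_j)A$, where
$$A=\frac1{R_+(u_j)}\int\Theta_u\big(X_w(e)-\alpha_uR_w\big)\,du=\sum_{c\text{ a copy of }w}g(c).$$
Here $g(c)$ is the integral of $\Theta_u(e-\alpha_u\phi)/R_+(u_j)$ over the part of the life of $c$ inside the window. On the sampled copies, $g$ is $\mathcal H$-measurable and sums to zero. By (1.1), $g\preceq\rho/(Y\sqrt n)$. Proposition 3.3 gives
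$$A=\frac{\Lambda^C\rho}{Y\sqrt n}\big(N+O_\Lambda(Y)\big).$$

Call a term *negligible* if it equals $N'+O_\Lambda(\rho Y^2\Delta)$, where $N'\preceq\rho Yn^{-1/4}$ and $\mathbb E_{j-1}N'=0$. This class is closed under multiplication by a factor $\preceq1$ that is within $O_\Lambda(\vartheta_w/Y)$ of an $\mathcal F_{u_{j-1}}$-measurable one. By Corollary 3.4, $(r_b+r_w)/Y$ and $R_w/(YR_b)$ are such factors at any time in the window.

We have shown that
$$\frac{R_w}{R_b}(u_{j+1})=\frac{r_w+s_w+m_w+\xi_w}{r_b+s_b+m_b+\xi_b},$$
where $r_b,r_w$ are evaluated at $u_j$, and both $\xi_w$ and $Y\xi_b$ are negligible. The terms $\xi$ collect $\pm(r_b+r_w)A$, the omitted resets, and the effect of $\Theta-1$ on the selection and martingale terms. Clearing the denominator gives
$$B_j\,r_w(u_{j+1})=r_w(u_j)+s_w+m_w+\text{negligible},\qquad B_j=\frac{r_b(u_j)+s_b+m_b}{r_b(u_{j+1})}.$$
The factor $B_j=1+O_\Lambda(n^{-1/4})$ does not depend on $w$, and the identity is trivial for $w=b$.

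Set $Z_{j+1}=Z_jB_j$, $M_w=Z_jm_w$ and $\beta_j=(4\phi_1-4)/Z_j$. Multiplication by $Z_j$ preserves negligibility. Define $z_w(j)$ by subtracting three quantities from $Z_jr_w(u_j)$:

- the accumulated terms $N'$;
- the jumps caused by changing $K$ between blocks;
- the initial difference $r_w-y_w$.

The first is $O_\Lambda(\rho Y_w)$, by Azuma's inequality along even and odd windows for each dyadic value of $Y_w$. The other two total $O_\Lambda(n^{\delta/2}\vartheta_w)=O_\Lambda(n^{-\delta/2}Y_w)$. This proves (a), and (5.6) then gives (b). ∎

## 6 Proof of Proposition 2.5

Write $h=X_a/n$ and $q=Q_a/n$.

### 6.1 The Leader Reaches Density $100/\log n$

Set $\eta=\min(1/30,1/(100C_2))$ and $\delta=\eta/4$. Fix $K=s(\tau'-\ell)^{-1/2}$, taking a union bound over the values of $\tau'$. Consider $\tau'\le t\le\tau\wedge(\tau'+n^{0.6})$.

By Corollary 3.4(c), the ordinary words keep their margins in (R1) and (R2), and Lemma 5.2 applies with $\rho=n^{-1/25}$. We have $R_a(\tau')\succeq n^{1-\delta}$. We prove by induction on $t$ that
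$$R_a(t)\ge\tfrac12R_a(\tau')+\tfrac1{10}\log n\int_{\tau'}^thQ_a.\tag{6.1}$$
While this holds, $h\ge R_a/(n\phi_1)\succeq n^{-\delta}$.

*Few holders of $a$ have small inventories.* In the last $3n^{0.45}$ time units there are $\preceq n^{0.95}=o(X_a)$ ordinary resets, and only these can decrease $X_a$. So there are at most $2X_a$ failed utterances of $a$ in that period. By (M1), there are $O(hX_a)+L=o(X_a)$ successes of $a$.

Thus all but $o(X_a)$ holders have $k\ge n^{0.45}$, and hence $\phi_k\le(0.1+o(1))\phi_1$. It follows that $R_a\le0.11\phi_1X_a$. By (5.2),
$$\Sigma_a\ge Q_a\,\frac{(X_a-1)\phi_1-2R_a}{n-1}\ge0.38\,hQ_a\log n .$$

*The environment stays close to equilibrium.* The bound on $R_a$ and (6.1) give $\int hQ_a\le0.6X_a$. By (M1), there have been at most $2X_a$ leader successes since $\tau'-\ell$. In particular $P_t\le2h$. Apply Lemma 5.2 to multiples of $\phi\wedge(\eta\log n)$ and $x\wedge(\log n)^{0.9}$. This gives
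$$1-\Phi\le Cn^{-\eta}+O_\Lambda(\rho)+2C_2\eta h\log n\le0.03\,h\log n,\qquad m/K-\gamma\le o(h\log n).$$
By Lemma 5.1, (5.3) and $\phi_k/K\le C/k$, we get $X_a(e)\ge-0.04\,hQ_a\log n$ at calm times.

At other times there is an additional loss at rate $\preceq R_a/\sqrt n\preceq\sqrt n$. These times have measure $O(n^{0.45})$, as there are $O(n)$ leader successes. The martingale part of $R_a$ is at most $n^{0.81}$ by Azuma's inequality. Altogether,
$$R_a(t)\ge R_a(\tau')+0.3\log n\int_{\tau'}^thQ_a-n^{0.97},$$
which closes the induction.

Since $\phi_k^2\le CK/k$, Cauchy–Schwarz gives $X_aQ_a\ge cR_a^2/K$. Hence $hQ_a\succeq n^{1/2-2\delta}$. As $R_a\le n\phi_1$, (6.1) cannot persist for time $n^{0.6}$. So $\tau\le\tau'+n^{0.6}$, and $h(\tau)>100/\log n$.

### 6.2 Almost Every Inventory Becomes $\{a\}$

Let $\eta_0=10^{-3}$, $B_1=\log(2/\eta_0)$ and $B_2=B_1+2/\eta_0$. Put $B(t)=\int_\tau^tq$. Run the process until $t=\tau+n^{0.3}$, or $B=B_2$, or some $v\ne a$ has $X_v>n^{0.55}$.

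There are $O(n^{0.85})$ resets through words other than $a$ in this period. Since failed utterances of $a$ occur at rate $Q_a(1-h)n/(n-1)$, (M2) gives
$$1-h(t)=(1-h(\tau))e^{-B(t)}+O(n^{-0.1}).\tag{6.2}$$

*The other words stay rare.* We claim $\int\mu(1/k)\le B_2+o(1)$. Holders of $a$ contribute exactly $B$. Any other agent either has not been reset since $\tau$, or was last reset through another word. By Lemma 3.1(a) and (1.1), these agents contribute
$$O(n^{-0.1}+L/\log^2n+Ln^{-0.15})=o(1).$$

For $v\ne a$, the increases of $Q_v$ have compensator rate at most $Q_v(\mu(1/k)+2X_v/n)\,n/(n-1)$. Split the period into $O(1)$ pieces, on each of which the factor multiplying $Q_v$ integrates to at most $1/4$. On each piece, (M1) gives $\sup Q_v\le2Q_v(\text{start})+4L$.

So $Q_v\preceq1$ and $X_v\preceq\sqrt n$, and the third stopping condition does not occur. Resets through words other than $a$ affect each agent at rate $\preceq n^{-1/2}$.

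*The quantity $B$ reaches $B_2$.* Put $J=n^{0.1}$, $\psi_k=\sum_{k\le j\le J}1/j$ and $\Gamma=X_a(\psi_k)$. Then $\psi_k\le J/k$, so $Q_a\ge\Gamma/J$. Also $Q_a\ge X_a/\max_ik_i\ge n^{0.49}$.

A success of $a$ raises $\Gamma$ by at least $\psi_1-\psi_{k_{\rm listener}}$. Inventory growth and other resets each lower it at rate at most $Q_a$. By (6.2), $h\psi_1\ge9$. So while $\Gamma\le n$, its drift is at least
$$Q_a\Big(\frac{(X_a-1)\psi_1-\Gamma}{n-1}-2\Big)\ge Q_a .$$
Its variation grows at rate $O(\psi_1^2Q_a)$. By (M2), on any interval where $\Gamma\le n$ it increases by at least $\frac12\int Q_a-L^3$.

Hence $\Gamma$ reaches $n$ within time $O(J\log n)$, and afterwards stays above $n/2$. From then on $q\ge1/(2J)$, so $B$ reaches $B_2$ before time $\tau+n^{0.3}$.

*The quantity $q$ approaches one.* A holder of $a$ that hears $a$ gains weight $1-1/k$. If it hears a new word, it loses weight at most $1/(2k)$. Up to a total error $O(n^{-0.1})$ from other resets and martingale terms, $q$ therefore increases at rate at least
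$$q(h-q)-\tfrac12q(1-q)=q\big(h-\tfrac12-\tfrac q2\big).$$
Once $B\ge B_1$, (6.2) gives $h\ge1-\eta_0$. The rate is then at least $\eta_0q$ while $q\le1-4\eta_0$. Since $\eta_0(B_2-B_1)=2$, $q$ must exceed $1-4\eta_0$. At that time, at most $8\eta_0n$ inventories differ from $\{a\}$.

### 6.3 Absorption

Give an inventory other than $\{a\}$ a score:

- $1$ if it contains $a$ and one other word;
- $2$ if it contains $a$ and several other words;
- $4$ if it does not contain $a$.

Let $N$ be the number of these inventories and $V$ their total score. For each such agent, hearing from and speaking to an agent with inventory $\{a\}$ have expected effects on $V$ that sum to at most $-1$. An interaction between two of the $N$ agents raises $V$ by at most $8$. While $N\le n/20$, the drift of $V$ is thus at most
$$\frac{-N(n-N)+8N^2}{n-1}\le-\frac V8 .$$

Initially $V\le0.032n$. By Azuma's inequality, w.o.p. $V\le n/20$ for the next $L$ time units. On that event, the expectation of $V$ decays to at most $ne^{-L/8}$. So w.o.p. $V=0$, which is consensus on $a$. ∎

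## Appendix A: Useful Lemmas

### A.1 The Early Game

Write $\bar t=t+1$ and $U_w=Q_w+X_w/\bar t$.

**Lemma A.1.** *There are absolute $c,C>0$ such that, outside one event whose complement holds w.o.p., $\sup_{t\le t_0}U_w\ge y$ has probability at most $Ce^{-cy}$ for every $w$ and $y$. W.o.p., all $U_w\le L$ on $[0,t_0]$, and at most $n^{0.41}$ resets occur by $t_0$. W.h.p., $\max_wX_w(t_0)\ge ct_0\log n$.*

Here words are indexed by their inventors. The lemma gives $m(t_0)=(1+o(1))t_0$, so Proposition 2.3(a) follows by Markov's inequality.

*Proof.* Stop when some $U_w$ exceeds $L$. Until then successes have rate $O(L\bar t)$, which gives the bound on resets.

An agent that has not been reset has $k_i$ at least its number of hearings, which is $\mathrm{Bin}(nt,1/n)$. By the bounded differences inequality, w.o.p.
$$\mu\big((k+1)^{-1}\big)\le\bar t^{-1}+C\bar t^{-3/2},\qquad\mu\big((k+1)^{-2}\big)\le C\bar t^{-3/2}.$$

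Let $\theta_t=c\exp(B\bar t^{-1/2})\le1$. After $w$ is invented, the drift of $e^{\theta_tU_w}$, divided by $\theta_te^{\theta_tU_w}$, is at most
$$\sum_{i:\,w\in W_i}\Big(-\frac1{(k_i+1)^2}-\frac1{\bar t^2}+\frac2{k_i\bar t}\Big)+\Big(C-\frac B2\Big)\frac{U_w}{\bar t^{3/2}} .$$
The three summands come from inventory growth, the factor $1/\bar t$, and births. Successes of $w$, discretization errors and second-order birth terms are absorbed in $C$. Successes of other words only lower $U_w$.

Each summand equals $-\big((k+1)^{-1}-\bar t^{-1}\big)^2+2/(k(k+1)\bar t)$. Treating $k+1\ge\bar t/2$ and $k+1<\bar t/2$ separately, this is at most $C\bar t^{-3/2}/k$.

Choose $B$ large and then $c$ small. We obtain a supermartingale, and $U_w\le4$ at invention. The maximal inequality gives the tail bound. Taking $y=L$ shows that w.o.p. we never stop.

For the lower bound, let $r=\lfloor\frac14\log n\rfloor$. Call a sequence of $r$ distinct agents a *seed* if its members take part in exactly $r-1$ interactions during $[0,1]$, and the $j$th of these has member $j+1$ as listener and an earlier member as speaker. The expected number of seeds is
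$$\frac{n!}{(n-r)!}\,(r-1)!\binom n{r-1}\frac1{(n(n-1))^{r-1}}\Big(\frac{(n-r)(n-r-1)}{n(n-1)}\Big)^{n-r+1}\sim ne^{-2r}\to\infty .$$
Distinct seeds are disjoint, and the same count for ordered pairs is asymptotic to the square of this. So w.h.p. a seed exists. At time $1$, some word $w$ is then the sole word of $r$ agents.

Put $V=\sum_{i:\,w\in W_i}(k_i+\bar t)^{-1}$, so that $V(1)=r/3$. By Jensen's inequality and $m\le\bar t$, a holder contributes to its drift, apart from resets, at least
$$-\frac2{(k+\bar t)^2}+\frac1{2k\bar t}-\frac C{k\bar t^2}=\frac{(k-\bar t)^2}{2k\bar t(k+\bar t)^2}-\frac C{k\bar t^2}\ge-\frac{C'}{\bar t^2(k+\bar t)} .$$
Each agent is reset at rate at most $n^{-1/2}\le\bar t^{-2}$. So $V$ has drift at least $-CV/\bar t^2$.

Its total predictable variation is $O(\int Q_w/\bar t^2)$, which is $O(\log n)$ w.h.p. by the tail bound. Chebyshev's inequality gives $V(t_0)\ge c\log n$ w.h.p. Finally, $X_w(t_0)\ge t_0V(t_0)$. ∎

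### A.2 Proof of Lemma 3.1

*(a)* Always $m\le t+1$. After the inventions end, $nm$ gains at most $n$ per unit time. Speakers' resets lower it at rate
$$\sum_v(X_v-Q_v)\frac{X_v-1}{n-1}\ge m(m-1)-n ,$$
by Cauchy–Schwarz. This is at least $2n$ when $m\ge2\sqrt n$, and each loss is at most $n$. By (M1), $m\le3\sqrt n$.

Ordinary words thus have $X_v\le3\Lambda G_t$, which bounds their total success rate, as in [8]. They cause $O(n/\Lambda)$ resets in a window of length $G_t/\Lambda^2$.

Only these resets decrease $X_a$. By (R1), the window contains $O(n/\log n)$ failed utterances of $a$. By (M1), it contains $O(n/\log^2n)$ successes of $a$. Lemma A.1 covers any part of the window before $t_0$. Every agent not reset in the window has $k_i\ge G_t/(3\Lambda^2)$, which also gives the lower bound on $m$.

*(b)* Exceptional copies arise only if the listener has a small inventory or already holds $w$. So the first claim follows from (a) and $X_w\le3n/\Lambda$.

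Copies born before $t_0$ have total weight at most $L$. By (1.1), a later non-exceptional copy has weight at most $C\Lambda^2/G_t$ at time $t$. The exceptional copies have total weight at most $\sum\varpi(t-u)$, summed over their birth times $u$. For fixed $t$, this sum has compensator at most $(CL/\log^2n)\max_{u\le t}Q_w(u)$. By (M1),
$$Q_w(t)\le C\Lambda^2Y_w(t)+\tfrac12\max_{u\le t}Q_w(u),$$
and the second claim follows.

*(c)* Let $D=\sqrt n\Lambda^6$. For $t\le D$, the claim follows from the hearing bounds. Call a word *common* if $y_v\ge\Lambda^{-3}$. By (a), the other words are uttered at total rate $O(n/\log^2n)+O(n/\Lambda)=o(n)$.

Suppose an agent goes unreset for time $D$, counted from its last reset or from time $0$. Throughout the second half of this period it holds at most $3D$ words. At least $D/8$ of them are ordinary and were common when heard. By (R3), these still have $y_v\ge\Lambda^{-3}/2$.

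The agent therefore succeeds as speaker at rate at least $c\Lambda^{-3}m/n\ge c'\Lambda^{-5}/\sqrt n$. The integrated rate is at least $c'\Lambda/2\gg L$, contradicting (M1). ∎
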